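\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Self-Assembly of Shapes at Optimal Scale and Temperature\\ using Repulsive Forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study shape construction in the Two-Handed Tile Assembly Model (2HAM) with attractive and repulsive glues. Luchsinger, Schweller, and Wylie built every connected shape $S$ in this model at scale $24$ and temperature $10$, with constant-size garbage and $O(K(S)/\log K(S))$ tile types, where $K(S)$ is the Kolmogorov complexity of $S$. We obtain the same guarantees at scale $2$ and temperature $2$, and we prove that neither number can be lowered. At scale $1$ and any temperature, and at temperature $1$ and any constant scale, the number of tile types required is not bounded by any computable function of $K(S)$.
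\end{abstract}

\section{Introduction}\label{sec:intro}

How few tile types suffice to self-assemble a given shape, and how much must the shape be magnified in return? Soloveichik and Winfree~\cite{SW} showed that in the abstract tile assembly model every connected shape $S$ can be built from $O(K(S)/\log K(S))$ tile types. Their scale factor grows with the running time of the program that describes $S$.

Later work reduced the scale by enriching the model. Demaine, Patitz, Schweller, and Summers~\cite{DPSS} reached a logarithmic scale with staged mixing and an enzyme that dissolves tiles. Schiefer and Winfree~\cite{ScW} reached a constant scale by letting a chemical reaction network control the tiles.

The closest work to ours is that of Luchsinger, Schweller, and Wylie~\cite{LSW}. They reached a constant scale with passive tiles, in the 2HAM with negative glues, leaving only garbage of constant size. Their scale is $24$ and their temperature is $10$, and they ask for the lowest temperature at which a constant scale is possible. We know of no later improvement of either number.

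In this paper we determine both. Every connected shape is assembled at \emph{scale $2$ and temperature $2$}, with $O(K(S)/\log K(S))$ tile types and constant-size garbage (Theorem~\ref{thm:main}). No bound of this kind holds at scale $1$, whatever the temperature, or at temperature $1$, whatever the constant scale (Theorem~\ref{thm:lower}).

\textbf{Our Approach.}
In~\cite{LSW}, instructions walk along the growing shape, and the scale factor pays for the space in which they walk. We keep all machinery outside the finished part of the shape. A finite-state robot builds a scaffold, prints the shape one column at a time, and takes the scaffold down again. Parts of the shape that are not yet connected hang from the scaffold by thin rods. Gadgets with strong internal bonds that move by repulsion come from Schweller and Sherman~\cite{SS} and from~\cite{LSW}, as does, from the latter, the plan of carrying one precomputed instruction at a time to the work site. Stack machines are used for shape construction in~\cite{ScW}. For the lower bounds, we exchange two enclosed parts of a terminal assembly that look alike from outside.

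\textbf{Additional Related Work.}
Doty, Kari, and Masson~\cite{DKM} use negative glues to cut a thin rectangle out of a thick one. In the seeded model, a negative glue permits computation at temperature $1$~\cite{PSS}. Summers~\cite{Sum} shows that scaling is unavoidable when a fixed tile set is programmed by temperature changes. If the temperature may grow with the shape, far fewer tile types suffice for scaled shapes~\cite{CLSW,SWW,Sch}, because the glue strengths can then store the shape. Our temperature and strengths are absolute constants.

\textbf{Paper layout.}
Section~\ref{sec:defs} gives the model and Section~\ref{sec:overview} an overview. Section~\ref{sec:scaffold} describes the gadgets of the robot, and Section~\ref{sec:printing} shows how it prints. Section~\ref{sec:shapes} classifies all producible assemblies and proves the upper bound. Section~\ref{sec:lower} proves the lower bounds, Section~\ref{sec:ext} supplies the encoding that saves the factor $\log K(S)$, and Section~\ref{sec:conclusion} concludes.

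\section{Definitions and Model}\label{sec:defs}

We use the model of~\cite{LSW}.

\subsection{The 2HAM with Negative Glues}

\textbf{Tiles and Assemblies.}
A \emph{tile} is a unit square with a glue on each edge, and each glue has an integer \emph{strength}. Tiles do not rotate. An \emph{assembly} is a finite placement of tiles on cells of $\mathbb Z^2$, up to translation. Abutting equal glues form a \emph{bond} whose weight is their strength. An assembly is \emph{connected} if its positive bonds connect it, and \emph{$\tau$-stable} if every cut has weight at least $\tau$.

\textbf{Breakable and Combinable Assemblies.}
An assembly may \emph{break} into two connected pieces along a cut of weight less than $\tau$. Two assemblies may \emph{combine} if they can be placed without overlap so that the bonds between them have total weight at least $\tau$. Neither they nor the result need be stable.

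\textbf{Producibility and Unique Assembly.}
A \emph{system} $(T,\tau)$ consists of a finite set of tile types and a positive integer \emph{temperature}. The \emph{producible} assemblies are those obtained from single tiles by combinations and breaks. All of them are connected. We write $A\to B$ if $A$ can become $B$ by repeatedly combining with a producible assembly or breaking and keeping one piece. A producible assembly is \emph{terminal} if it is $\tau$-stable and combines with no producible assembly.

\begin{definition}[Unique Shape Assembly]
A system \emph{uniquely assembles} a shape $S$ with \emph{garbage bound} $g$ if it has a terminal assembly of shape $S$, and every producible $A$ with more than $g$ tiles satisfies $A\to B$ for some terminal $B$ of shape $S$.
\end{definition}

\subsection{Descriptional Complexity}

A \emph{shape} is a finite, nonempty, edge-connected subset of $\mathbb Z^2$, up to translation. Its scaling $S^c$ replaces each point by a $c\times c$ block, called a \emph{pixel}. The \emph{Kolmogorov complexity} $K(S)$ is the length of a shortest program that makes a fixed universal machine list a translate of $S$.

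\section{Concept/Construction Overview}\label{sec:overview}

\subsection{Conceptual Overview}

Our tiles form rigid \emph{bodies} of constant size. With one exception, which starts the process, two bodies share at most one positive bond, of strength $1$. At temperature $2$, a body therefore attaches only where two other bodies await it. A structure made of bodies is stable when its graph of bonds is $2$-edge-connected.

A path of two bodies can be added to such a structure only with help, since its first body has a single bond. A temporary tool supplies that help, and a second kind of tool takes the path away. Tools attach only to a \emph{token}, which stores the state of the robot. Scale $2$ is used because it leaves room for two bonds between neighboring pixels.

\subsection{Construction Overview}

\begin{enumerate}
\item \textbf{Computing.} The robot uses stacks to compute $S$ and a list of building instructions.
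\item \textbf{Framing.} It anchors one pixel to a seed and builds rails above and below the site of $S^2$.
\item \textbf{Printing.} It sweeps each column. During a sweep it takes down the wall that held the previous column and builds a wall that holds the new one.
\item \textbf{Release.} It dismantles the scaffold. Removing the last piece frees $S^2$ from the seed.
\end{enumerate}

\section{Scaffold Construction}\label{sec:scaffold}

Through Section~\ref{sec:shapes}, we take $\tau=2$ and $|S|\ge2$.

\paragraph{Bodies.}
A \emph{body} is a lattice path of $O(1)$ tiles in which consecutive tiles are joined by a \emph{strong} glue, of strength $6$, used nowhere else. A \emph{fragment} is a subpath of a body, possibly all of it. Every other edge is blank, or carries a \emph{unit} glue of strength $1$ or a \emph{negative} glue of strength $-1$.

Each unit or negative glue has a direction. It appears only on edges facing that direction, where we call it a \emph{socket}, and on edges facing the opposite way, where we call it a \emph{plug}. Thus a bond between different bodies joins a plug to a socket. There is one negative glue for each direction.

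A \emph{port} is a unit socket on which another body can stand, and the matching plug is a \emph{root}. Ports of the scaffold carry labels from a fixed finite set. An \emph{ear} consists of two bodies, a \emph{stem} and a \emph{key}. Each has a root at one end. Their other ends are joined by a unit bond, the \emph{link}, whose socket is on the stem. A stem whose link is not bonded to a key is \emph{loose}.

\paragraph{Bars.}
The scaffold is made of ears called \emph{bars}. In its own coordinates, which may be any rotation or reflection of the true ones, a bar has key $k$ and stem $s$ as follows.
\begin{center}
\begin{tabular}{r|cccccccc}
column & 0&1&2&3&4&5&6&7\\ \hline
top edge & port & foot & $-$ & & & $-$ & hold & port\\
row 1 & $k$&$k$&$k$&$k$&$k$&$s$&$s$&$s$\\
row 0 & $k$& & & & & & &$s$\\
bottom edge & root & & & & & & & root
\end{tabular}
\end{center}
The link joins $(4,1)$ and $(5,1)$. The \emph{foot} and the \emph{hold} are unit sockets, and $-$ marks a negative socket. There is one more negative socket, on the bottom edge of the hold tile $(6,1)$. Bars come in three sorts.
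\begin{itemize}
\item A \emph{layer} has no foot. Besides its two top ports it has four \emph{side ports}, on the outer edges of columns $0$ and $7$. A \emph{tower} is a sequence of layers, each standing on the top ports of the one before. We \emph{push} and \emph{pop} layers at its top. Other bars can stand on either side of a tower.
\item A \emph{token} has a foot and no ports.
\item A \emph{guard} has no foot, and only the top port in column $0$.
\end{itemize}
The key of a token or guard may be prolonged from $(0,0)$ by a \emph{leg}, a path whose last tile carries the root instead. A token with a leg is a \emph{probe}.

\paragraph{Loading.}
Each token has its own \emph{tools}, which are bodies of two sorts. A \emph{loader} delivers one stem. It begins with an \emph{offer}: a tile that carries the link plug of the key and occupies the cell where that plug will be. It continues along a \emph{cable} of tiles without plugs, and ends, in the coordinates of the token, with
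\[
(0,2),\ (1,2)_f,\ (1,3),\dots,(6,3),\ (6,2)_h,\ (5,2)_-,\ (4,2),\ (3,2),\ (2,2)_- .
\]
The subscripts mark foot, hold and negative plugs on bottom edges.

The fragment from the foot tile to the hold tile attaches to the token ($1+1\ge\tau$) and grows out to the offer. The stem attaches by its root and link. The last four tiles of the loader then cancel the hold and the foot, so the loader has one bond left and breaks off. Finally the key attaches to the loose stem. The loader or the stem may also leave too early, in which case the attempt is repeated.

\paragraph{Removing.}
A \emph{remover} begins with $(1,2)_f,(0,2)$ in the coordinates of its token. It continues along a cable and ends, in the coordinates of the bar to be removed, with
\[
(7,2),\ (6,2)_h,\ (6,3),\dots,(2,3),\ (2,2)_-,\ (3,2),\ (3,1),\ (3,0),\dots,(6,0)_- .
\]
The last plug is on a top edge. The remover attaches by its foot and hold. Its first negative plug reduces the weight holding the key to $1+1-1$, and the key leaves. Only then can the remover grow through $(3,1)$ and cancel its hold, which lets both the stem and the remover leave.

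Some layers will carry two \emph{rods}, bodies that stand on the side ports of column $0$ and run outward along rows $1$ and $0$. The rods have negative sockets on top of $(-5,1)$ and $(-3,0)$. For such a layer, replace the step from $(2,3)$ to $(2,2)$ by
\begin{multline*}
(2,3),\dots,(-5,3),\ (-5,2)_-,\ (-4,2),\ (-4,1),\ (-3,1)_-,\\
(-2,1),\ (-2,0),\ (-1,0),\ (-1,1),\ (-1,2),\dots,(2,2).
\end{multline*}
In both versions, the path passes through a cell of each body it repels before reaching its next negative plug. The ending needs only two empty rows above the bar.

\paragraph{Passing Control.}
Control passes through tokens $K_1,K_2,\dots$, and the bars of any three consecutive tokens occupy disjoint cells. A token that is not a probe may have a \emph{job}: to add a layer, guard or pixel, or to remove a layer or guard. The token $K_n$ works in three \emph{stages}. It removes $K_{n-1}$ (if $n\ge3$), does its job (if any), and adds $K_{n+1}$ (unless it is the last token). It has a remover for each bar it removes and a loader for each stem it adds. Two rules enforce the order.
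\begin{itemize}
\item[(G1)] If a stage of $K_n$ comes after a removal by $K_n$, then the cable of each tool of that stage passes through a \emph{gate}, the cell $(6,1)$ of the most recently removed stem.
\item[(G2)] If the job of $K_n$ adds bodies, then $K_{n+1}$ is a probe whose leg stands on the last of them.
\end{itemize}
The stem of $K_{n+1}$ stands on a port that the job of $K_n$ does not affect. No bar is removed while anything other than its rods stands on it.

Each token has a \emph{record}. It lists the state of the robot, the token's own shape and job, and a bounded description of its surroundings, including its predecessor and successor. Glues are named as follows.
\begin{itemize}
\item[(N1)] A foot glue names the record of its token.
\item[(N2)] The link glue of a delivered stem names the record of the delivering token, and says which of that token's stems it is. This determines the stem up to the label matched by its root, and we include a variant for each label. The same goes for the key, except for the choice of legs described below.
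\item[(N3)] A hold glue names the orientation of its bar and one of three classes: tokens whose job is a removal, other tokens, and bars that are not tokens.
\end{itemize}

\paragraph{Starting.}
Let $m=1000$. The \emph{seed} $\Omega$ is a body that follows the boundary of a square of side $10m$, omitting one cell in the middle of the top side. It has ports on its outer edges. The stem of $K_1$ has an extra tile $(5,0)$ with a second root. Its two roots lie at its two ends and match only the two end tiles of $\Omega$. Hence these two bodies combine unaided, but only when both are whole. The token $K_1$ has no job and is never removed. The job of $K_2$ is to add a permanent guard whose leg covers the foot and the hold of $K_1$.

\paragraph{Walking and Looking.}
The robot moves by placing its next token at a prescribed nearby position. It reads the label of a port with a probe, since each variant of the key leads to a different record.

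It can also test whether a layer is present, provided the layer's support is known to exist. One variant of the leg ends on the side port of the cell $(7,0)$, or $(0,0)$, of the layer. Another continues into that cell and ends on the port beneath it. Exactly one of them fits. Labels name the towers and mark their bottom layers. By looking a fixed distance ahead, the robot can thus follow the boundary of the scaffold, go around towers, and find the top of any tower.

\paragraph{Routing.}
In the layout of Section~\ref{sec:printing}, an empty strip of width $100$ runs along the boundary that the robot follows. Every work site borders this strip or is joined to it by empty rows that we specify. We keep consecutive tokens at least $10$ cells apart. A probe is placed between the port it tests and its two neighbors in the sequence, with its key toward the port, and its leg follows the edge of the strip. Thus no leg separates consecutive tokens.

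When a tool is due, its gate and the two ends of its cable all open onto the strip. They lie in a $2$-connected set of empty cells of bounded diameter, which avoids the rest of the tool and the stem to be delivered. By Menger's theorem there are paths from the gate to the two ends that share only the gate. These form the cable. A tool without a gate needs just one path. The choices depend only on the record, so a robot with $N$ states needs $O(N)$ records and $O(N)$ tile types.

\section{Shape Printing}\label{sec:printing}

Translate $S$ so that its columns are $0,\dots,W-1$ and the top point of column $0$ is $(0,0)$. Let its rows range from $y_-$ to $y_+$. Pixel $(x,y)$ consists of the cells $\{2x,2x+1\}\times\{2y,2y+1\}$, which we call NW, NE, SW and SE. A \emph{run} is a maximal vertical segment of $S$.

\paragraph{The Frame.}
The northeast corner of $\Omega$ is the cell $(-1,0)$. Four towers on its west side, spaced $2m$ apart, serve as stacks. Two towers, the \emph{masts}, grow north and south from $\Omega$ in cell columns $-9,\dots,-2$. At the far end of each mast, at least $m$ cells beyond the rows of $S^2$, a \emph{rail} grows east.

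For column $x$ of $S$ we build a \emph{wall} in cell columns $2x+10,\dots,2x+17$, with keys on the west and one layer in each pixel row. It hangs from the top rail if $x$ is even, and stands on the bottom rail if $x$ is odd. Before starting a wall, we extend its rail to a fixed distance of about $m$ beyond it. The robot reaches a wall along the west side of a mast, around the end of the rail, and along the east side of the wall. This route stays clear of $S^2$.

We describe an even column, which is printed from top to bottom. Odd columns are mirror images.

\paragraph{Rods.}
If a run begins at $(x,y)$, two rods in pixel row $y+1$ tie it to its wall:
\begin{align*}
\text{inner rod:}&\quad (2x+1,2y+2),\dots,(2x+9,2y+2),\\
\text{outer rod:}&\quad (2x,2y+2),\ (2x,2y+3),\dots,(2x+9,2y+3).
\end{align*}
Each has a link socket on the south edge of its first tile, and a root on the east edge of its last tile that matches only side ports of walls. The inner rod also has a port on the south edge of its last tile. Only probes stand on rods and guards. The run that contains $(0,0)$ has no rods.

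\paragraph{Pixels.}
Every pixel of $S$ other than $(0,0)$ is of one of four kinds. Table~\ref{tbl:pixels} lists the bodies of each kind in order of attachment. The last body can attach only when all the others are present.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|p{4.1cm}|p{9.4cm}|}\hline
Kind & Condition & Bodies\\ \hline
A & $(x,y+1)\in S$, and not kind C &
Stem NE (root north, link south). Key NW--SW--SE (root north of NW, link north of SE).\\ \hline
B & $(x,y+1)\notin S$, $(x-1,y)\in S$ &
Outer rod, as a stem. Key NW (root west, link north). Path SW--SE--NE (roots west of SW and west of NE, link plug north of NE). Inner rod, which has no loader.\\ \hline
C & $(x,y+1)\in S$, $(x-1,y)\in S$, $(x-1,y+1)\notin S$ &
\emph{Free tiles} NW and SW (each with roots north and west). Stem NE (root north, link south). Key SE (root west, link north).\\ \hline
D & $(x,y+1)\notin S$, $(x-1,y)\notin S$ &
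Both rods, as stems. Their common key NW--SW--SE--NE (links north of NW and of NE).\\ \hline
\end{tabular}
\caption{Printing pixel $(x,y)$ of an even column.}\label{tbl:pixels}
\end{table}

Every pixel has ports on its two east edges and its two south edges. The ports needed inside a pixel have glues of their own, as does the link of the inner rod of kind B. The east ports are \emph{flagged} exactly when $(x+1,y)$ is of kind C, and the west roots of free tiles match only flagged ports. The program can choose the flag, since every body with an east port is determined by a link glue. (For kind B, the inner port of NW repeats the information in its link.)

Free tiles may attach as soon as their supports are present. Nothing else ever uses their cells.

\paragraph{Sweeping a Column.}
Call the walls of columns $x-1$ and $x$ \emph{old} and \emph{new}. Initially the old wall reaches up through pixel row $y_++1$, and we build the new wall down through row $y_++3$. For $y=y_++1,\dots,y_--1$, in descending order, we do the following.
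\begin{enumerate}
\item Pop the old layer in pixel row $y$, with its rods if it has any. Pixel row $y+1$ is empty east of column $x$, which gives the remover its two rows.
\item Push the new layer in pixel row $y+1$. Pixel row $y$ is now empty from column $x$ eastward.
\item If $(x,y)\in S$ and $(x,y)\neq(0,0)$, print it. Loaders reach it along pixel row $y$. So does the probe of (G2), which stands on the inner rod for kind B, on the east edge of NE for kind D, and on the east edge of SE otherwise.
\end{enumerate}
We then pop the rest of the old wall and push the new layer in row $y_--1$. This is the mirror image of the initial situation.

The old rods were placed during an upward sweep, so they lie just below their runs. They are therefore removed only after the new column has been printed beside the whole run.

For kind D we add a guard before step 3 and remove it afterwards. It stands on the east side of the old wall. Its leg runs west along cell row $2y$, passes through
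\[
(2x+2,2y),\ (2x+2,2y-1),\ (2x+1,2y-1),\ (2x+1,2y-2),
\]
and returns east along cell row $2y-2$ to a side port of the old wall. There are no old rods in pixel row $y-1$, because $(x-1,y)\notin S$. Cell row $2y+1$ stays open for the loaders and the probe. The guard occupies a cell in each of the pixels $(x+1,y)$ and $(x,y-1)$. This will stop a finished shape from attaching to the loose rods.

\paragraph{Anchoring and Release.}
Pixel $(0,0)$ is a single key $\rho$, the path NW--NE--SE--SW, with the usual ports. Its link is on the west edge of NW, and its root is on the west edge of SW and matches only the corner of $\Omega$. The north edge of NW is a negative socket. Its stem $a$ is the path
\[
(-1,1),\ (-2,1),\ (-2,2),\ (-1,2),\ (0,2).
\]
The first tile of $a$ carries both the root (south) and the link (east). The other four tiles form the \emph{tail}, which ends in a negative plug facing $\rho$.

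The bottom layer of the north mast, the \emph{latch}, has its stem in $(-2,1)$. The tail therefore cannot grow while that stem is present. After it leaves, the tail cancels the link, so $\rho$ hangs on $\Omega$ by one bond and can break away.

\paragraph{The Program.}
The robot first computes $S$ and leaves a list of instructions on one stack, with the other stacks empty. It then repeatedly pops an instruction, walks to the site, does the job, and returns. An instruction describes one job and its surroundings, so it comes from a fixed finite set. The list is as follows.
\begin{enumerate}
\item Push the latch. Add a guard on the east side of $\Omega$ whose leg passes through $(2,0)$ and $(1,-1)$, that is, through pixels $(1,0)$ and $(0,-1)$. Add $a$ and $\rho$, working from the north. Remove the guard.
\item Build the masts, the rails, and a wall without rods for column $-1$.
\item Sweep columns $0,\dots,W$. The last is empty, so its wall has no rods.
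\item Pop that wall, the rails and the masts, ending with the latch.
\end{enumerate}
Let $F$ be the assembly formed by the pixels of $S$. It has shape $S^2$. What is left when $F$ breaks away is the \emph{remainder}. It contains only $\Omega$, $K_1$, the permanent guard, the last token, and possibly $a$ and a remover, so it has size $O(1)$.

\begin{lemma}\label{lem:core}
Regard bodies as vertices and unit bonds as edges. Then $F$ is $2$-edge-connected. So is the intended assembly at the beginning and end of every stage, if we disregard the tail of $a$.
\end{lemma}

\begin{proof}
Adding a path between two vertices, or a cycle through one, preserves $2$-edge-connectivity. No bar is removed from under another. So $\Omega$ and the bars form a $2$-edge-connected graph, apart from a probe that stands on a pixel or rod. Such a probe is a path added to everything else, and so is a free tile of an unfinished pixel.

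Call two printed pixels \emph{joined} if one stands on the other. Vertical neighbors are joined. Two touching runs in consecutive columns are joined in the first row of the sweep that contains both, since the new pixel there is of kind B or C. So the classes of joined pixels are the connected components of the printed part of $S$.

Each class is $2$-edge-connected by itself. Indeed, a pixel of kind D is one body, and kinds A and B add a path of two bodies to one class. Kind C connects the classes of its west and north neighbors by two edge-disjoint paths, one through NW and one through SW, SE and NE. In particular $F$ is $2$-edge-connected.

It remains to show that every class contains $\rho$ or a run with both its rods. Only step 1 of a sweep could destroy this. Suppose it removes the rods of an old run $R$, and the class of $R$ does not contain $\rho$. As $S$ is connected, some pixel of the class has an unprinted neighbor in $S$. That pixel lies either in the new column, or in an old run that the sweep has not yet reached. In both cases its run is different from $R$ and has both rods.
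\end{proof}

\section{Scale-2 Shapes}\label{sec:shapes}

We now account for all producible assemblies, including those formed by partial gadgets, by garbage, and by two copies of the construction.

\begin{lemma}\label{lem:pair}
In any relative position, two bodies share at most one unit bond, unless they are $\Omega$ and the stem of $K_1$.
\end{lemma}

\begin{proof}
A link or foot bond puts two bodies in their intended relative position, where they have no second unit bond. The only other unit glue of a tool is its hold plug. This leaves the possibility of two root bonds.

Besides the stem of $K_1$, only the free tiles and the path of kind B have two roots. These face two different pixels, and a body with a matching port lies within one pixel.

Nor can two bodies stand on each other. A body of a pixel stands on $\Omega$, on an earlier pixel in the sweep order, or on an earlier body of its own pixel. Only tokens, which have no ports, stand on rods and guards. Finally, a body of a layer that stands on a second layer lies beyond the top or a side of it, whereas the roots of the second layer point below it.
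\end{proof}

A \emph{spent pair} is a whole loader bonded by its offer to its stem. If the stem is $a$, any initial part of the tail is allowed.

A \emph{main assembly} consists of the bodies that are intended to be present at the beginning of some stage of some token $K_n$, altered in any of the following ways.
\begin{enumerate}
\item[(a)] Free tiles whose supports are present may be added.
\item[(b)] If the stage removes a bar, call its stem, key and rods the \emph{victims}. Rods may be missing, and if no rod is present the key may be missing. The stage ends when the stem leaves.
\item[(c)] If the stage adds bodies, some of them may be present, and so may the stem of $K_{n+1}$. A delivered stem may be loose. Every other body has the two bonds by which it attaches.
\item[(d)] $K_n$ may carry one fragment of one of its tools, containing the foot tile. A loader is also bonded by its hold or its offer. A remover contains its hold tile, and either it belongs to the current stage, or it is whole and its victims are gone.
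\item[(e)] If $K_{n-1}$ is whole, it may carry one fragment of one of its loaders, containing the foot and hold tiles.
\end{enumerate}
If a remover is attached, we require that there be no other tool and no loose stem except a victim. We also count as main the combination of $\Omega$ with the stem of $K_1$, the assemblies after the latch has gone (with any initial part of $a$, and with or without $F$), and $F$ itself.

\begin{lemma}[Breaks]\label{lem:break}
A main assembly breaks only into a main assembly and a fragment, into a main assembly and a spent pair, or into $F$ and the remainder.
\end{lemma}

\begin{proof}
At most four negative bonds are present. A cut through a strong bond therefore has weight at least $6-4=2$, and we may treat bodies as vertices. Suppose first that the stem of the latch has not yet been removed for good.

\emph{No remover is attached.} Each negative bond then cancels a unit bond between the same two bodies, so all net weights are nonnegative. Let the \emph{core} be everything except loaders and loose stems. It is $2$-edge-connected by Lemma~\ref{lem:core}, since any bodies of a partly finished stage that it contains form added paths. So a break has one side $X$ outside the core. Each loose stem has its own bond to the core, so $X$ contains at most one. Hence $X$ is a loader, a loose stem, or a loader with its stem. In the last case the root of the stem already contributes $1$. The foot of the loader must then be cancelled, which happens only at its last tile, so $X$ is a spent pair.

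\emph{A remover is attached.} Let the core be everything except the remover and the victims. It is again $2$-edge-connected. There is at most one negative bond, between the remover and some victim $v$, and the victims due to leave before $v$ are absent. The remover is also joined to $v$ by a path of unit bonds that starts with its hold and runs through victims. Any cut containing the negative bond contains an edge of this path, so together they contribute at least $0$.

Thus a break does not split the core. The remover and each victim have separate bonds to the core: the foot, the roots of the stem and key, and the links of the rods. So a break detaches a single body. A victim other than $v$ has weight at least $2$. The detached body is therefore $v$ or the remover, and what remains is main.

After the latch has gone, the pixels and the scaffold each form a $2$-edge-connected graph. They are joined by the root of $\rho$ and by the path through $a$. A leftover remover can leave, and $a$ can leave once its tail is complete. A cut that separates $F$ and $a$ from $\Omega$ has weight $2$. The only other break therefore detaches exactly $F$, when $a$ is absent or its tail is complete.
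\end{proof}

\begin{lemma}[Combinations]\label{lem:combine}
Among fragments, spent pairs and main assemblies, the only combinations are the following: a fragment extends its own body by a strong glue; $\Omega$ joins the stem of $K_1$; or a fragment joins a main assembly. In every case the result is again a fragment, a spent pair or a main assembly.
\end{lemma}

\begin{proof}
An incomplete body in a spent pair or main assembly always contains a particular tile, namely the foot tile of a tool or the first tile of $a$. So a strong glue can join two assemblies only if one is a fragment. The only unit plugs that can be exposed on a main assembly are:
\begin{itemize}
\item[(E1)] an offer;
\item[(E2)] the hold plug of a whole remover whose victims are gone;
\item[(E3)] a link plug for a rod, on a pixel of kind B or D;
\item[(E4)] the link plug of $\rho$ after the latch has gone, and its root in $F$.
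\end{itemize}
A bond at (E2) is always cancelled, because the hold tile of a stem has a negative socket that meets the last tile of the remover.

\emph{Two fragments.} Apply Lemma~\ref{lem:pair}.

\emph{A spent pair and another assembly.} Let $t$ be the stem of the pair. Its link is covered. If the foot or hold plug of the loader meets a whole key or stem, the accompanying negative plug cancels it. Against a main assembly, then, only the root of $t$ can contribute. Against another spent pair, only a bond between the two stems can contribute. Both totals are at most $1$.

A fragment would need one bond to the loader and one to $t$. The first puts it in the cells of the delivering token. But it then has no ports, and its root points to that token's support, which is not a cell of $t$. So the second bond does not exist.

\emph{Two main assemblies.} Suppose a plug of $A$ meets a socket of $A'$.

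For (E1), the socket is the link of a loose stem of $A'$, lying just where $A$ would receive that stem. The cell on which the stem stands is occupied in both assemblies, so they overlap.

For (E3), the socket belongs to a loose rod, so $A'$ is printing a pixel of the same kind and orientation at that place. For kind B this is the outer rod, and both assemblies contain the pixel to the west. For kind D, the plug became exposed in $A$ only after all neighbors of the pixel in $S$ had been printed. There is at least one such neighbor, and it lies to the east or ahead in the sweep. The guard of $A'$ occupies a cell of both these pixels. Either way the assemblies overlap.

If the link plug of $\rho$ meets $a$, then either $A'$ is adding $\rho$ and its guard overlaps $A$ in the same way, or $A'$ is the remainder and the tail of $a$ cancels the bond. This leaves only the root of $\rho$ in $F$ meeting $\Omega$. The total weight is at most $1$.

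\emph{A fragment $b$ and a main assembly.} If $b$ uses a strong glue, it extends a tool or $a$. An offer cannot appear too early, by (G1). It cannot appear after its key has attached, since the key occupies its cell.

Otherwise $b$ makes at least two uncancelled unit bonds. Suppose first that $b$ is not part of a tool. By (E1)--(E4), its foot, hold and ports are of no use, apart from a single bond between $\Omega$ and $F$. So $b$ uses roots and links. These lie at the two ends of its body, so $b$ is whole, except possibly for the tail of $a$. (The path of kind B has a third plug, but the socket matching it is never exposed.) There are four possibilities.
\begin{itemize}
\item A stem attaches at an offer. By (N2) it is the intended stem. This is the only way the stem of a bar attaches, so its removal is permanent.
\item A rod attaches at (E3), or $a$ attaches at (E4). The root must find its own wall layer, or $\Omega$. Later walls lie farther east and do not fit.
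\item A key attaches to its loose stem or stems. If it is the returning key of a token under removal, it is the same variant as before. Indeed, a token's job does not affect its own ports, a probe has no job, and the next token's job waits behind a gate.
\item A free tile or the path of kind B attaches. Its flagged or inner port occurs only at the intended place.
\end{itemize}

If $b$ is part of a remover, it needs both its foot and its hold. By (N1) it belongs to a token that is present. Before its stage, its gate is occupied. After its stage, and while that token remains, no bar of the right class occupies the victim's place. So it attaches only during its own stage.

If $b$ is part of a loader and its foot is bonded, it also belongs to a token that is present. We must exclude a loader that attaches by its offer and hold alone. By (N2), it would be the loader that delivered the loose stem $t$ at its offer, in its original position. If $K_n$ delivered $t$, the foot is bonded after all. If $t$ is the stem of $K_{n-1}$, the hold plug points to where $K_{n-2}$ was. That place holds no token, or else holds $K_1$, whose hold is covered. In the remaining cases $t$ is the stem of a layer or guard under removal, or is $a$ in the remainder. It was then delivered by a token whose job was not a removal, while the only token with an uncovered hold has a removal as its job. By (N3) the hold does not match.

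Finally we check the restrictions on tools. All tools on a token use the cell above its foot, so it carries at most one. Every tool on $K_{n-1}$ uses the cell above its hold, as does the remover for $K_{n-1}$, so these exclude each other. By (G1), a token delivers no stem before its removals are finished. Together these facts show that a remover is always alone.

When the key of $K_{n+1}$ first attaches, the earlier stages of $K_n$ are finished, by (G1) and (G2). All offer cells of $K_n$ are then occupied, and no remover is attached. Any tool on $K_n$ is thus a loader bonded by its foot and hold, as (e) requires.
\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $g$ with the following property. For every shape $S$ there is a system $(T_S,2)$, with glue strengths in $\{-1,0,1,6\}$ and
\[
|T_S|=O\!\left(\frac{K(S)}{\log K(S)}\right),
\]
that uniquely assembles $S^2$ with garbage bound $g$. The system has finitely many producible assemblies.
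\end{theorem}

\begin{proof}
If $|S|=1$, use a single body of four tiles. Otherwise use the system above. Fragments do not break, and spent pairs break only into fragments. By Lemmas~\ref{lem:break} and~\ref{lem:combine} and induction, every producible assembly is a fragment, a spent pair or a main assembly. There are finitely many of these, because the program halts. Let $g$ bound the sizes of fragments, spent pairs and remainders.

Let $A$ be a main assembly other than a remainder. We show that $A\to F$. A loader bonded by its foot and hold can always grow its last four tiles and leave, since their cells are enclosed by the loader and the token. After that, loose stems that are neither victims nor held by a loader can leave. A loader bonded only by its foot and offer is then unobstructed, so it too can grow to its end and leave, followed by its stem. An attached remover is alone and can finish its work.

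With these obstacles gone, the tools of the current stage have room, by the routing in Section~\ref{sec:scaffold}, and the stage can be completed as described there. For kind D, the two rods are delivered one after the other. Repeating this runs the program to its end. The tail of $a$ then grows and $F$ breaks away. Starting from $\Omega$, this also shows that $F$ is producible.

By Lemma~\ref{lem:core}, and since it has no negative bonds, $F$ is stable. By Lemma~\ref{lem:combine}, only a fragment could attach to it. But $F$ has no foot, hold, offer or loose stem, and no port for a rod or for $a$. Its flagged and inner ports are all covered. This excludes every attachment listed in that lemma, so $F$ is terminal.

Apart from writing a shortest program for $S$ on a stack, the robot runs a fixed procedure. By Lemma~\ref{lem:states} below it needs $O(K(S)/\log K(S))$ states, and each state costs $O(1)$ tile types.
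\end{proof}

\section{Lower Bound}\label{sec:lower}

The number of tile types in Theorem~\ref{thm:main} cannot be reduced for all shapes, by the usual counting argument. There are $2^k$ shapes of complexity at most $k+O(1)$, and only $2^{O(t\log t)}$ systems with $t$ tile types and bounded strengths and temperature. We now show that the scale and the temperature are optimal as well. Here glue strengths are unrestricted.

The first step is a greedy merging argument, familiar for nonnegative glues~\cite{Doty}, which survives the presence of negative ones.

\begin{lemma}\label{lem:stable}
At temperature $1$, every stable assembly over $T$ is producible.
\end{lemma}

\begin{proof}
Partition the assembly into producible parts, starting with single tiles. While there are several parts, choose one. The cut around it has weight at least $1$, and this is the sum of its weights to the other parts. One of these integers is at least $1$, so those two parts combine.
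\end{proof}

For $z\in\{0,1\}^{w\times w}$, let the \emph{box} $B_z$ be the union of
\begin{itemize}
\item the \emph{ring}, which is the boundary of $[0,3w+2]\times[0,2w+2]$ without its top right corner;
\item the segments $\{3i-1\}\times[1,2w]$ for $1\le i\le w$; and
\item the points $(3i,2j)$ with $z_{ij}=1$.
\end{itemize}
The ring is a path, but no edge-connected set that avoids it meets both its inside and its outside. Form $S_w$ by placing all $2^{w^2}$ boxes in a row, in lexicographic order and one column apart. Add a \emph{neck} point below the bottom left corner of each box, and a horizontal line just below the necks that joins them. The adjacency graph of $S_w$ is a tree, and $K(S_w)\le\log w+O(1)$.

\begin{theorem}\label{thm:lower}
Fix $c\ge1$ and let $w$ be sufficiently large. Suppose $(T,\tau)$ uniquely assembles $S_w^c$ with garbage bound less than $2^{w^2}$. If $c=1$ or $\tau=1$, then $|T|>w$.
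\end{theorem}

\begin{proof}
Suppose $|T|\le w$. Let $G$ be a terminal assembly of shape $S_w^c$, and let $\alpha_z$ be its part in the scaled box $B_z$. Only $c$ tiles of $\alpha_z$ touch the rest of $G$. Call their set of positions $N$. For $\sigma\subseteq N$, let $f_z(\sigma)$ be the least total weight of the bonds of $\alpha_z$ that leave $X$, over all $X\subseteq\alpha_z$ with $X\cap N=\sigma$.

Each value of $f_z$ is a combination of at most $4w$ glue strengths, with nonnegative integer coefficients of size $O(w^2)$. So there are $w^{O(w)}$ possible functions $f_z$. There are also $w^{O(w)}$ ways to tile the scaled ring. Since there are $2^{w^2}$ boxes, some $z\neq z'$ have the same ring tiles and satisfy $f_z=f_{z'}$. Let $G'$ be $G$ with $\alpha_z$ replaced by a copy of $\alpha_{z'}$.

\emph{$G'$ is stable.} Let $Y$ consist of $N$ and the tiles outside the altered box. If a cut does not split $Y$, then one side lies in the box and avoids $N$. It has the same weight as its copy in box $z'$ of $G$, which is at least $\tau$. If a cut splits $Y$ and has trace $\sigma$ on $N$, then the bonds inside the box contribute at least $f_{z'}(\sigma)=f_z(\sigma)$. Its weight is thus at least that of some cut of $G$ with the same trace on $Y$, and so at least $\tau$.

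\emph{$G'$ is producible.} For $\tau=1$ this is Lemma~\ref{lem:stable}. For $c=1$ the adjacency graph of $G'$ is a tree. Stability then gives every edge weight at least $\tau$, so $G'$ can be built one tile at a time.

\emph{$G'$ is terminal.} A producible assembly that combines with $G'$ is connected, so it lies wholly inside or wholly outside the ring of the altered box. If outside, it combines with $G$ in the same position. If inside, it combines with $G$ inside box $z'$. Both are impossible.

Thus $G'$ is a terminal assembly with more than $2^{w^2}$ tiles. It has the same bounding box as $G$ but a different set of cells, so its shape is not $S_w^c$. This contradicts unique assembly.
\end{proof}

\begin{corollary}
Let $h$ be a computable function and let $c$ and $g$ be constants. Some shape $S$ cannot be uniquely assembled with $h(K(S))$ tile types and garbage bound $g$, either at scale $1$ and any temperature, or at temperature $1$ and any scale up to $c$.
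\end{corollary}

\begin{proof}
We may assume that $h$ is nondecreasing. Take $w=h(n)+n$. For large $n$ we have $K(S_w)\le\log n+O(1)\le n$, and so $h(K(S_w))<w$. Apply Theorem~\ref{thm:lower} at each scale up to $c$.
\end{proof}

\section{Extension to $\frac{K(S)}{\log K(S)}$}\label{sec:ext}

It remains to store a program in few states. The following is a version of a classical result of Chaitin~\cite{Cha}. It takes the place of the base conversion in~\cite{LSW}.

\begin{lemma}\label{lem:states}
Every binary string $p$ of length $k\ge2$ is written by a machine with four stacks, a fixed alphabet, and $O(k/\log k)$ states.
\end{lemma}

\begin{proof}
Cut $p$ into $d=O(k/\log k)$ blocks of at most $b=\lceil\frac12\log k\rceil$ bits. The machine keeps a binary counter $i$, initially $1$. In each round, a fixed routine copies $i$ to another stack. The machine consumes the copy while descending a binary decision tree with $d+1$ leaves, which takes $O(d)$ states.

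For $i\le d$, leaf $i$ leads to a state $q_u$, where $u$ is the $i$th block. There is one such state for each string of at most $b$ bits, so there are $O(\sqrt k)$ of them. State $q_u$ writes the first bit of $u$ and passes to the state for the rest of $u$. The state for the empty string increments $i$ and begins the next round. Leaf $d+1$ ends the loop.
\end{proof}

The robot performs a stack operation by walking to the top of a tower and then looking, pushing or popping. This multiplies the number of states by a constant. Once $p$ is written, two stacks suffice to run the universal machine and produce the instruction list.

\section{Conclusion}\label{sec:conclusion}

For constructing all shapes at constant scale with constant garbage and $O(K(S)/\log K(S))$ tile types in the negative glue 2HAM, the least scale is $2$ and the least temperature is $2$, and one system achieves both.

Several questions remain. The shapes in our lower bound have holes, and we do not know whether every hole-free shape can be built at scale $1$. Our construction also relies on two features of the model: a loose stem may receive its key before it falls off, and a piece may attach or leave without a collision-free path in the plane. It would be interesting to reach scale $2$ without them. Finally, loaders may attach and leave many times without making progress, and we have not tried to optimize the running time or the garbage bound.

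\end{document}
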